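\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On Brown-York mass and non-conformal deformations of scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan proved a positive mass theorem for the Brown-York mass relative to a background metric, among metrics conformal to it. We remove the conformal hypothesis on small domains of every background for which this is possible, namely the vacuum static ones with positive potential. Small domains in such a space are scalar curvature rigid among all orientable fill-ins. If the domain is sufficiently convex, the Brown-York mass weighted by the potential is nonnegative for every mean convex fill-in, and vanishes only for the domain itself. No spin structure and no closeness to the background are assumed. Within a conformal class, we find the optimal $C^0$ bound in Yuan's theorem and answer his question on the critical eigenvalue.
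\end{abstract}

\maketitle

\section{Introduction}

The \emph{Positive Mass Theorem} of Schoen and Yau (\cite{S-Y1,S-Y2}) and Witten (\cite{Witten}) has a quasi-local form, due to Shi and Tam (\cite{S-T}). It says that a strictly convex Euclidean domain has the largest total mean curvature among mean convex manifolds with the same boundary metric and nonnegative scalar curvature. It is natural to ask which backgrounds can replace Euclidean space in this statement.

The hemisphere cannot, as Brendle, Marques and Neves showed when they disproved Min-Oo's conjecture (\cite{B-M-N}). Smaller caps are rigid among \emph{nearby} metrics (\cite{B-M,C-M-T,G-W}). Qing and Yuan proved the same for small geodesic balls in a vacuum static space (\cite{Q-Y}), while Corvino showed that scalar curvature can be deformed on non-static domains (\cite{Corvino}).

Yuan (\cite[Theorem 1.4]{Yuan}) allowed large deformations of an arbitrary background $\bar g$, but only \emph{conformal} ones. Write $\bar R$ for the scalar curvature of $\bar g$, and let $\Lambda_1$ be the first Dirichlet eigenvalue of
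$$\mathscr L_{\bar g}=-\Delta_{\bar g}-\frac{\bar R}{n-1}.$$
He showed that if $\Lambda_1>0$, which holds on every small domain, then $R_g\ge\bar R$ makes the Brown-York mass relative to $\bar g$ nonnegative. Under a $C^0$ bound on $g$, the reverse inequality makes it nonpositive. In both cases it vanishes only for $g=\bar g$.

Very recently, small caps of the round sphere were treated with neither restriction. Zhang and Zhao proved their rigidity among all oriented fill-ins (\cite{Z-Z}), and Mondal and Yau proved the total mean curvature inequality for spin fill-ins (\cite{M-Y}). Both proofs use that a cap is conformal to a Euclidean ball. In this article we treat general backgrounds.

\begin{definition}
A \emph{static potential} of $\bar g$ is a function $V\not\equiv0$ with
$$\gamma_{\bar g}^*V:=\nabla^2V-(\Delta V)\bar g-V\Ric_{\bar g}=0.$$
A metric which has one is \emph{vacuum static}. Its scalar curvature is then constant.
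\end{definition}

\begin{definition}
Let $(\Omega,\bar g)$ be a smooth compact domain. A \emph{fill-in} of $\Omega$ is a compact connected orientable Riemannian manifold $(X,g)$ whose boundary is identified isometrically with $\partial\Omega$. It is \emph{trivial} if the identification extends to an isometry from $X$ onto $\Omega$. Its \emph{Brown-York mass with weight $V$} is
$$m_V(\partial\Omega,\bar g;g)=\int_{\partial\Omega}V(\bar H-H_g)\,d\sigma,$$
where $\bar H$ and $H_g$ are the outward mean curvatures of $\bar g$ and $g$. For $V=1$ we write $m_{BY}$.
\end{definition}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
For $n\ge3$, let $(M^n,\bar g)$ have a positive static potential $V$ near an interior point $p$. Then there is $r_0>0$ with the following property. Let $\Omega\subset B_{r_0}(p)$ be a smooth compact domain with connected boundary, and let $(X,g)$ be any fill-in of $\Omega$ with $R_g\ge\bar R$.

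$(I)$: If $H_g\ge\bar H$, then the fill-in is trivial.

$(II)$: If the principal curvatures of $\partial\Omega$ in $(M,\bar g)$ are at least $1/r_0$ and $H_g>0$, then
$$m_V(\partial\Omega,\bar g;g)\ge0,$$
with equality if and only if the fill-in is trivial.
\end{theorem}

Part $(II)$ applies to all small geodesic balls. Taking $V=1$, we see that the Shi-Tam inequality holds on them in every Ricci-flat manifold. In the round sphere, $(I)$ contains the theorem of Zhang and Zhao, and $(II)$ frees the inequality of Mondal and Yau, on small domains, from the spin assumption and from the roundness of the boundary. Unlike the radius in \cite{M-Y}, our $r_0$ is not explicit.

\begin{remark}
Smallness cannot be weakened to $\Lambda_1>0$. As observed in \cite{M-Y}, rescaling an example from \cite{B-M-N} gives fill-ins with $R_g>\bar R$ and $H_g>\bar H$ for round caps of radius slightly less than $\pi/2$.
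\end{remark}

The static hypothesis is also necessary, so we obtain a characterization.

\begin{corollary}\label{cor:iff}
For $n\ge3$, a metric $\bar g$ has a positive static potential near $p$ if and only if, on each sufficiently small geodesic ball centered at $p$, every metric $g$ with the same induced boundary metric, $R_g\ge\bar R$ and $H_g\ge\bar H$ is isometric to $\bar g$.
\end{corollary}

Within a conformal class, we sharpen Yuan's theorem on its whole range. Put
$$q_n(s)=\frac{s-1}{\int_1^s t^{-\frac{n+2}4}\,dt},\qquad q_n(1)=1.$$
This is an increasing function of $s>0$.

\begin{theorem}\label{thm:conformal}
For $n\ge2$, let $(M^n,\bar g)$ be compact and connected, with nonempty boundary and $\Lambda_1>0$. Let $g=f^{-1}\bar g$ with $f=1$ on $\partial M$.

$(I)$: If $V_0>0$ solves $\mathscr L_{\bar g}V_0=0$ with $V_0=1$ on $\partial M$, then
$$2m_{BY}(\partial M,\bar g;g)=\int_MV_0\Big(R_g-\bar R+\frac{(n-1)(n+2)}4\frac{|\nabla f|^2}f\Big)dv_{\bar g}.$$
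Hence $\int_MV_0(R_g-\bar R)\,dv_{\bar g}\ge0$ implies $m_{BY}\ge0$, with equality only for $g=\bar g$.

$(II)$: If $R_g\le\bar R$, and $g\le s\bar g$ for a constant $s>1$ with
\begin{equation}\label{eq:threshold}
(q_n(s)-1)\max_M\bar R\le(n-1)\Lambda_1,
\end{equation}
then $m_{BY}\le0$, with equality only for $g=\bar g$.
\end{theorem}

Part $(I)$ is a variant of the integral identity method of Barbosa, Mirandola and Vitorio (\cite{B-M-V}). In part $(II)$, the hypothesis of \cite{Yuan} amounts to the strict form of \eqref{eq:threshold} with $s^{(n+2)/4}$ in place of $q_n(s)$. The function $q_n(s)$ is smaller for all $s>1$ and grows at most linearly. It cannot be lowered further.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$.

$(I)$: Given $s>1$ and $0<\lambda<q_n(s)-1$, there are a compact $(M^n,\bar g)$ with $(n-1)\Lambda_1>\lambda\max\bar R>0$ and a conformal metric $g\le s\bar g$, equal to $\bar g$ on $\partial M$, with $R_g\le\bar R$ and $m_{BY}>0$.

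$(II)$: If $\Lambda_1=0$, there are conformal metrics $g$ arbitrarily close to $\bar g$, equal to $\bar g$ on $\partial M$, with $R_g\le\bar R$ and with $m_{BY}$ of either sign.
\end{theorem}

Part $(II)$ gives a negative answer to the question at the end of the introduction of \cite{Yuan}.

The use of minimal graphs to get Hessian control from the positive mass theorem is due to Wang and Zhang (\cite{W-Z}). It also underlies \cite{Z-Z}, where linear terms are cancelled by means of the adjoint of the linearized scalar curvature. Here we take $n$ graphs \emph{in succession}, keeping the measure fixed. This yields one metric whose weighted scalar curvature controls all $n$ Hessians. We subtract the background from that metric wherever the graph functions are good coordinates. By the static equation, the error is a divergence plus a small quadratic term. Part $(II)$ of Theorem \ref{thm:main} also uses the monotonicity formula of Lu and Miao (\cite{L-M}) and a local version of the total mean curvature bounds of \cite{S-W-W,F-H-H,Baer}.

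Section 2 proves Theorem \ref{thm:conformal}, and Section 3 collects tools. The two parts of Theorem \ref{thm:main} are proved in Sections 4 and 5. Section 6 contains the proofs of Corollary \ref{cor:iff} and Theorem \ref{thm:sharp}.

\section{Brown-York mass and rigidity in a conformal class}

In this section all derivatives are taken with respect to $\bar g$.

\begin{proof}[Proof of Theorem \ref{thm:conformal}]
For $g=f^{-1}\bar g$ the conformal transformation laws read
\begin{equation}\label{eq:f}
\frac{R_g-\bar R}{n-1}=\mathscr L_{\bar g}(1-f)-\frac{n+2}4\frac{|\nabla f|^2}f,\qquad \bar H-H_g=\frac{n-1}2\partial_\nu f,
\end{equation}
where the second uses $f=1$ on $\partial M$. Since $\Lambda_1>0$, the function $V_0$ exists and is positive. Green's formula gives $\int_MV_0\mathscr L_{\bar g}(1-f)=\int_{\partial M}\partial_\nu f$, and $(I)$ follows.

For $(II)$, let $\kappa=(n-2)/4$ and $S(v)=(1+\kappa v)^{1/\kappa}$, with $S(v)=e^v$ when $n=2$. Writing $g=S(v)\bar g$, we have
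\begin{equation}\label{eq:v}
-(n-1)\Delta v=S^\kappa(SR_g-\bar R),\qquad S^\kappa(S-1)=q_n(S)\,v,
\end{equation}
and $H_g-\bar H=\frac{n-1}2\partial_\nu v$. Thus $-(n-1)\Delta v\le\bar Rq_n(S)v$. Testing with $v_+=\max\{v,0\}$ gives
$$(n-1)\Lambda_1\int_Mv_+^2\le\int_M\bar R\,(q_n(S)-1)\,v_+^2.$$
Where $v>0$ we have $\bar R(q_n(S)-1)\le(n-1)\Lambda_1$, strictly if $v$ is small. Since $v=0$ on $\partial M$, this forces $v\le0$. By the strong maximum principle and Hopf's lemma, either $v\equiv0$ or $\partial_\nu v>0$ on $\partial M$.
\end{proof}

\section{Corners and quasi-spherical extensions}

In Sections 3 to 5 we assume $n\ge3$. We rely on two known theorems. The first is the spacetime positive energy theorem for the second fundamental form $\phi g/(n-1)$, for which \eqref{eq:dec} is the dominant energy condition. See \cite{S-Y2,E-H-L-S} for $n\le7$, and the recent works \cite{B-W} and \cite[Theorem 1.2]{H-K-L-Z} for all $n$.

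\begin{theorem}\label{thm:pet}
Let $(Z,g)$ be a complete connected orientable manifold with one end, which is asymptotically flat with integrable scalar curvature. If some $\phi\in C_c^\infty(Z)$ satisfies
\begin{equation}\label{eq:dec}
R_g+\tfrac n{n-1}\phi^2-2|\nabla\phi|\ge0,
\end{equation}
then the ADM mass of $g$ is nonnegative.
\end{theorem}

\begin{theorem}[{Brendle-Marques-Neves \cite[Theorem 5]{B-M-N}}]\label{thm:glue}
Let $g,\tilde g$ be metrics on a compact manifold with $g=\tilde g$ and $H_g>H_{\tilde g}$ along the boundary. Given $\varepsilon>0$ and a neighborhood of the boundary, there is a metric $\hat g$ which equals $g$ outside this neighborhood, equals $\tilde g$ near the boundary, and satisfies $R_{\hat g}\ge\min\{R_g,R_{\tilde g}\}-\varepsilon$ pointwise.
\end{theorem}

We say that a metric has \emph{corners} along a closed two-sided interior hypersurface $\Sigma$ if it is smooth up to $\Sigma$ from both sides, the induced metrics agree, and $[H]\ge0$. Brackets denote the sum over the two sides, each taken with its own outward normal. Smoothness across $\Sigma$ refers to Fermi coordinates.

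If $R>\rho$ on both sides of $\Sigma$ for a constant $\rho$, then the corners can be smoothed near $\Sigma$ keeping $R>\rho$. Indeed, a small perturbation makes $[H]>0$, and Theorem \ref{thm:glue} applies on one side, with $\tilde g$ a smooth extension of the other. The next two lemmas deal with weak inequalities. The first rests on the duality between deformations and static potentials, as in \cite{Corvino}.

\begin{lemma}\label{lem:alternative}
Let $(Z,g)$ be compact and connected, with nonempty boundary and with corners along $\Sigma$, which may be empty. Suppose $R_g\ge\rho$ for a smooth function $\rho$. Then one of the following holds.
\begin{itemize}
\item[(a)] There is a metric $\tilde g$ with corners along $\Sigma$ and the same induced metric on $\partial Z$, such that $R_{\tilde g}>\rho$ on $Z$ and $H_{\tilde g}>H_g$ on $\partial Z$.
\item[(b)] The metric $g$ is smooth and has a static potential which is positive in the interior.
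\end{itemize}
\end{lemma}

\begin{proof}
Cut $Z$ along $\Sigma$ to get a compact manifold $Z^*$. Let $k$ range over the smooth symmetric $2$-tensors on $Z^*$ whose tangential parts agree on the two copies of $\Sigma$ and vanish on $\partial Z$. With $D$ denoting linearization at $g$, consider the triples
$$\big(DR(k),\,2[DH(k)],\,2DH(k)\big)+\lambda\big(R_g-\rho,\,2[H],\,0\big),\qquad\lambda\in\mathbb R,$$
in $C(Z^*)\oplus C(\Sigma)\oplus C(\partial Z)$. If one of them is everywhere positive, then $g+\varepsilon k$ satisfies (a) for small $\varepsilon>0$. Otherwise the Hahn-Banach theorem gives a nonzero triple of nonnegative measures annihilating them all.

In the interior of $Z^*$, the first measure is a distribution $V\ge0$ with $\gamma_g^*V=0$. Equivalently,
\begin{equation}\label{eq:static}
\nabla^2V=V\Big(\Ric_g-\frac{R_g}{n-1}g\Big).
\end{equation}
The trace is elliptic, so $V$ is smooth. Along curves \eqref{eq:static} is a linear ODE for $(V,dV)$, so $V$ extends smoothly to $Z^*$. If $\gamma$ and $A$ are the fundamental forms of $\partial Z^*$, integration by parts gives
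$$\int_{Z^*}V\,DR(k)+2\int_{\partial Z^*}V\,DH(k)=\int_{\partial Z^*}\langle(\partial_\nu V)\gamma-VA,k\rangle.$$
Tensors with $k=\nabla k=0$ on $\partial Z^*$ give arbitrary boundary values of $DR(k)$, so the first measure does not charge $\partial Z^*$. Tensors with $k=0$ on $\partial Z^*$ give arbitrary $DH(k)$, so the other two measures equal $V\,d\sigma$, computed from either side. In particular $V$ is continuous on $Z$ and not identically zero. General $k$ and $\lambda$ now give
$$[\partial_\nu V]\gamma=V[A],\qquad V[H]=0,\qquad V(R_g-\rho)=0.$$

Taking a trace, we get $[\partial_\nu V]=0$, so $V\in C^1(Z)$. At an interior zero of $V$ we would have $dV=0$, and the ODE would give $V\equiv0$. Hence $V>0$ in the interior, $[A]=0$ and $R_g=\rho$. Write $g=d\tau^2+\gamma_\tau$ near $\Sigma$. The tangential part and the trace of \eqref{eq:static} express $\partial_\tau^2\gamma_\tau$ and $\partial_\tau^2V$ through terms with at most one $\tau$-derivative. By induction all derivatives match across $\Sigma$, which proves (b).
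\end{proof}

\begin{lemma}\label{lem:smoothing}
In Lemma \ref{lem:alternative}, suppose that $\rho$ is constant and that $g$ is not smooth across $\Sigma$. Then $Z$ has a smooth metric, equal to $g$ near $\partial Z$, with $R\ge\rho$ and $R\not\equiv\rho$.
\end{lemma}

\begin{proof}
We follow the gluing scheme of \cite{B-M-N,Yuan}. Let $d$ be the distance to $\partial Z$ and let $d_0>0$ be small. Lemma \ref{lem:alternative} gives a metric $\tilde g$ as in (a) on $\{d\ge2d_0\}$. On $\{d\le2d_0\}$ use $f^{-1}g$, where $f=1+\varepsilon e^{-K/(d-d_0)}$ for $d>d_0$ and $f=1$ otherwise. Fix $K$ large. By \eqref{eq:f}, this metric has $R>\rho$ on $\{d_0<d\le2d_0\}$ for all small $\varepsilon>0$. Divide $\tilde g$ by the constant value of $f$ on $\{d=2d_0\}$. For small $\varepsilon$ the two pieces form a metric with corners, and $R>\rho$ on $\{d>d_0\}$. Now smooth the corners.
\end{proof}

We next recall the quasi-spherical construction of \cite{Bartnik,S-T}. Let $\ell^2dt^2+\gamma_t$ be a metric whose leaves are closed, with second fundamental form $\bar A$ and mean curvature $\bar H>0$. For $g=\eta^2\ell^2dt^2+\gamma_t$, the leaves have mean curvature $H=\bar H/\eta$. The variation formulas and the Gauss equation give
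\begin{equation}\label{eq:qs}
\partial_t(H\,d\sigma)=\Big(-\Delta_{\gamma_t}(\eta\ell)+\frac{\eta\ell}2(R_{\gamma_t}-R_g)+\frac\ell{2\eta}(\bar H^2-|\bar A|^2)\Big)d\sigma.
\end{equation}
Prescribe $R_g=\rho+\rho_1/\eta$, with $\rho,\rho_1$ smooth and $\rho<R_{\gamma_t}$. Then \eqref{eq:qs} is a parabolic equation for $y=\eta\ell$ of the form
$$\ell\bar H\,\partial_ty=y^2\Delta_{\gamma_t}y-\tfrac12(R_{\gamma_t}-\rho)y^3+O(y+y^2).$$
The maximum principle bounds $y$ and $1/y$ on finite intervals. So every smooth positive initial value has a smooth positive solution along the whole foliation.

Suppose now that $\ell^2dt^2+\gamma_t=\bar g$ has a static potential $V>0$. The Gauss equation and $\gamma^*_{\bar g}V(\nu,\nu)=0$ give
$$\mathcal K:=V(R_{\gamma_t}-\bar R)-2\Delta_{\gamma_t}V=V(\bar H^2-|\bar A|^2)+2\bar H\partial_\nu V.$$
Let $m(t)=\int V(\bar H-H)\,d\sigma$ be the mass of a leaf. Integrating \eqref{eq:qs} against $V$, once for $g$ and once for $\bar g$, we obtain the formula of Lu and Miao (\cite{L-M}):
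\begin{equation}\label{eq:mono}
2m'(t)=-\int\ell\,\mathcal K\frac{(\eta-1)^2}\eta\,d\sigma+\int\eta\ell\,V(R_g-\bar R)\,d\sigma.
\end{equation}

Our main example is the foliation by small geodesic spheres $\Sigma_t=\partial B_t(p)$. Here $\ell=1$, $\mathcal K\ge ct^{-2}$, and
$$t\bar H\to n-1,\qquad t^2(R_{\gamma_t}-\bar R)\to(n-1)(n-2)\qquad\text{as }t\to0.$$
In terms of $\psi=1/\eta$, the equation $R_g=\bar R$ becomes
\begin{equation}\label{eq:flow}
\bar H\partial_t\psi=-\Delta_{\gamma_t}\eta-\tfrac12(R_{\gamma_t}-\bar R)(\psi-\eta).
\end{equation}
Multiplying by $2\psi$ and applying the maximum principle, we see that for small $t$
\begin{equation}\label{eq:decay}
t^{1/2}\max_{\Sigma_t}|\psi^2-1|\quad\text{is nonincreasing.}
\end{equation}

\section{Minimal graphs and rigidity of small static domains}

For a measure $\mu=e^{-f}dv_g$, let
$$P(g,\mu)=R_g+2\Delta_gf-|\nabla f|^2$$
be Perelman's weighted scalar curvature. Given a function $u$, put
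$$\hat g=g+du^2,\quad W=\sqrt{1+|du|_g^2},\quad Y=\frac{\nabla u}W,\quad A=\frac{\nabla^2u}W,\quad\mathcal H=\dv_\mu Y=\dv_gY-Y(f).$$
We begin with a weighted form of the Schoen-Yau identity (\cite{S-Y2}).

\begin{lemma}\label{lem:graph}
We have
$$P(\hat g,\mu)=P(g,\mu)+|A|_{\hat g}^2+|d\log W|_{\hat g}^2+2\dv_\mu(\mathcal HY)-\mathcal H^2.$$
\end{lemma}

\begin{proof}
Let $\Ric_f=\Ric_g+\nabla^2f$ and $L=\Delta_{\hat g}-\hat g(df,d\,\cdot)$, and take norms with respect to $\hat g$. The Gauss equation for the graph of $u$, together with $\Delta_{\hat g}f=\Delta_gf-\nabla^2f(Y,Y)-(\dv_gY)Y(f)$, gives
$$P(\hat g,W\mu)=P(g,\mu)-2\Ric_f(Y,Y)+\mathcal H^2-|A|^2.$$
The Jacobi equation for vertical translations is
\begin{equation}\label{eq:jacobi}
L(W^{-1})=-\big(|A|^2+\Ric_f(Y,Y)+Y(\mathcal H)\big)W^{-1}.
\end{equation}
Insert both into $P(\hat g,\mu)=P(\hat g,W\mu)+2L\log W-|d\log W|^2$, and use $Y(\mathcal H)=\dv_\mu(\mathcal HY)-\mathcal H^2$.
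\end{proof}

\begin{lemma}\label{lem:dirichlet}
Let $(Z,g)$ be compact and connected, with $H_g>\partial_\nu f$ on $\partial Z\ne\emptyset$. For smooth $\varphi$ there is a smooth solution $u$ of $\mathcal H=0$ with $u=\varphi$ on $\partial Z$, and $|u|\le\max_{\partial Z}|\varphi|$. On a compact set $E\supset\partial Z$, all derivatives of $u$ are bounded in terms of $\varphi$ and of $(g,f)$ on a neighborhood of $E$.
\end{lemma}

\begin{proof}
By the standard quasilinear theory (\cite[Chapters 11 and 13]{G-T}), it suffices to prove a priori bounds for $u$ and $du$. The first is the maximum principle. If $d$ is the distance to $\partial Z$, the functions $\varphi\pm Kd$ have $W\mathcal H=\pm K\dv_\mu\nabla d+O(1)$. Since $\dv_\mu\nabla d<0$ on a collar, they are barriers for large $K$. This bounds $du$ on $\partial Z$.

In the interior we use Korevaar's argument (\cite{Korevaar}). Let $\zeta$ be a cutoff function equal to $1$ on $E$, and put
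$$b=(1+2\operatorname{osc}u)^{-1},\qquad\xi=\zeta+b(u-\max u).$$
Then $\xi\ge1/2$ on $E$ and $\xi\le0$ off $\supp\zeta$. On $\supp\zeta$ we have $Lu=0$, $|L\zeta|\le C$, and $L(W^{-1})\le CW^{-1}$ by \eqref{eq:jacobi}. Hence, at an interior positive maximum of $(e^{K\xi}-1)W$,
$$K^2|d\xi|_{\hat g}^2\le C(1+K).$$
On the other hand, $|d\xi|_{\hat g}\ge\hat g(d\xi,du)\ge b(1-W^{-2})-C/W$. For large fixed $K$ this bounds $W$ at the maximum, and therefore on $E$.
\end{proof}

We will use Theorem \ref{thm:pet} in the following form.

\begin{lemma}\label{lem:form}
Let $(\hat Z,g)$ be complete, connected and orientable, and isometric to an exterior Euclidean region outside the interior of a connected compact domain $Z$. Suppose that $df$ and $\phi$ are smooth and supported in the interior of $Z$, and let $\mu=e^{-f}dv_g$. Then
$$\mathcal Q(w)=\int_Z\Big(4|\nabla w|^2+\big(P(g,\mu)+\phi^2-2|\nabla\phi|\big)w^2\Big)d\mu$$
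is not coercive on $H^1(Z)$.
\end{lemma}

\begin{proof}
Suppose it is. We may assume $f=0$ outside $Z$. Choose a smooth $\Phi\le P+\phi^2-2|\nabla\phi|$, supported in $Z$, for which $\int_Z(4|\nabla w|^2+\Phi w^2)\,d\mu$ is still coercive. Minimize the same integral over $\hat Z$, among functions tending to $1$ at infinity. The minimizer is positive, solves $4\dv_\mu\nabla w=\Phi w$, and has an expansion $w=1-b|x|^{2-n}+O(|x|^{1-n})$. Integration by parts shows that the minimum is a positive multiple of $b$, so $b>0$.

Write $w^2\mu=e^{-\tilde f}dv_g$. Then $\tilde P:=P(g,w^2\mu)=P-\Phi\ge2|\nabla\phi|-\phi^2$. Let $\tilde g=e^{-2\tilde f/(n-1)}g$ and $\tilde\phi=e^{\tilde f/(n-1)}\phi$. The left side of \eqref{eq:dec} for $(\tilde g,\tilde\phi)$, multiplied by $e^{-2\tilde f/(n-1)}$, is at least
$$\tilde P+\phi^2-2|\nabla\phi|+\frac{(|\nabla\tilde f|-|\phi|)^2}{n-1}\ge0.$$
But $\tilde g=w^{4/(n-1)}\delta$ near infinity, where $\delta$ is the Euclidean metric. So $\tilde g$ has negative mass and scalar curvature $O(|x|^{2-2n})$, contradicting Theorem \ref{thm:pet}.
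\end{proof}

We now iterate Lemma \ref{lem:graph}. Given a metric $g$ and a map $F=(u_1,\dots,u_n)$, set
$$\mu=dv_g,\qquad g_0=g,\qquad g_k=g_{k-1}+du_k^2.$$
Let $W_k,Y_k,A_k,\mathcal H_k$ belong to $(g_{k-1},\mu,u_k)$. Then $g_n=g+F^*\delta$, and
\begin{equation}\label{eq:sum}
P(g_n,\mu)=R_g+\mathcal G+\mathcal D,
\end{equation}
where
$$\mathcal G=\sum_k\big(|A_k|_{g_k}^2+|d\log W_k|_{g_k}^2\big),\qquad\mathcal D=\sum_k\big(2\dv_\mu(\mathcal H_kY_k)-\mathcal H_k^2\big).$$

Wherever $dF$ is invertible we use $F$ as local coordinates. We write $G$ for the matrix of $g$, $\partial$ for derivatives, and $dx$ for Lebesgue measure in these coordinates. There $\mathcal G=\mathcal G_G(\partial G)$, where $\mathcal G_G$ is a quadratic form depending smoothly on $G$.

This form is \emph{positive definite}. Indeed, suppose that $\mathcal G=0$ at a point. Then $\nabla_g^2u_1=0$ there, so $g_1$ and $g$ have the same connection at that point. Inductively $\nabla_g^2u_k=0$ for all $k$, which means $\partial G=0$.

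From now on $(\bar g,V,p)$ is as in Theorem \ref{thm:main}, with $V(p)=1$. The next proposition is the heart of the article.

\begin{proposition}\label{prop:core}
The following holds for all sufficiently small $r$. Let $(Z,g)$ be a compact connected orientable manifold, obtained by attaching the annulus $\{r\le t\le4\sqrt r\}$ to a compact manifold $Z_0$ with boundary $\Sigma_r$. Corners are allowed in the interior of $Z_0$. Suppose that $R_g\ge\bar R$, and that $g=\eta^2dt^2+\gamma_t$ on the annulus, where $\eta$ solves \eqref{eq:flow} and
$$\psi\le5\ \text{ on }\Sigma_r,\qquad m(r)\le0.$$
Then $\eta\equiv1$, and there is an isometry from $(Z,g)$ onto $(\overline{B_{4\sqrt r}(p)},\bar g)$ which is the identity near the boundary.
\end{proposition}

\begin{proof}
It suffices to treat smooth $g$. For otherwise Lemma \ref{lem:smoothing}, applied to $Z_0$, gives a smooth metric satisfying the hypotheses with $R\not\equiv\bar R$, contrary to the smooth case. We consider a sequence of smooth examples with $r=r_j\to0$ and prove the conclusion for large $j$. The index $j$ is suppressed, and the constants $c,C>0$ do not depend on it.

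\medskip
\emph{Step 1: the graph functions.} Fix coordinates $x$ centered at $p$, with $\bar g_{ab}(0)=\delta_{ab}$, such that all $\mathcal H_k$ vanish for the pair $(\bar g,x)$. They are found one at a time, since $\mathcal H=0$ has a local solution with any prescribed differential at $p$. To see this, rescale a small ball to unit size, solve the Dirichlet problem with linear boundary values by the implicit function theorem, and adjust the linear function.

Multiply all metrics by $r^{-1}$, and multiply $t$ and $x$ by $r^{-1/2}$. The annulus becomes $\{\sqrt r\le t\le4\}$, and we compare different $j$ by polar coordinates. Regard $\bar g$ and $V$ as functions of $x$ on the cube $[-5,5]^n$. There $(\bar g,V)\to(\delta,1)$ smoothly. Let $\varepsilon\to0$ be the $C^6$ norm of the difference. By \eqref{eq:decay} and parabolic regularity, $\eta\to1$ smoothly on compact subsets of $\{0<t\le4\}$.

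Use Lemma \ref{lem:dirichlet} to solve, in succession,
$$\mathcal H_k=0\ \text{ on }Z,\qquad u_k=x^k\ \text{ on }\partial Z.$$
We claim that $u_k-x^k\to0$ smoothly on compact subsets of $\{0<t\le4\}$. Assume this for smaller indices. Then $g_{k-1}$ and $\mu$ converge to a constant metric and density, so the lemma applies with uniform bounds. A subsequential limit $u$ of $u_k$ is a bounded solution of the limit equation on the punctured ball, as is $x^k$. Subtracting the two equations and testing with $u-x^k$ gives
$$\int_{s\le t\le4}\langle Y(u)-Y(x^k),\,d(u-x^k)\rangle=O(s^{n-1}).$$
The integrand is positive unless $du=dx^k$. Letting $s\to0$ proves the claim.

Thus $F$ maps $Z$ into $(-5,5)^n$. Put $v=F-x$ on the annulus, put $h=G-\bar g(F)$ wherever $dF$ is invertible, and let
$$a=\|v\|_{C^3(1\le t\le4)}+\|\eta-1\|_{C^3(1\le t\le4)}\longrightarrow0.$$

\medskip
\emph{Step 2: decay.} We claim that for every $K$ there is $s\in(0,1)$ such that, for large $j$,
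\begin{equation}\label{eq:claim}
Ka^2\le\int_{s\le t\le2}\big(|\partial h|^2+t^{-2}(\eta-1)^2\big)\,d\mu.
\end{equation}
If not, there are a $K$ and a diagonal subsequence along which, for each fixed $s$, the integral is eventually less than $Ka^2$.

The functions $(\eta-1)/a$ are then locally bounded in $L^2$, and they solve linear parabolic equations by \eqref{eq:flow}. A subsequence converges locally smoothly on $\{0<t\le4\}$ to a function $\theta$ with
$$t\partial_t\theta=\tfrac1{n-1}\Delta_{S^{n-1}}\theta-(n-2)\theta,\qquad\int_0^2t^{n-3}\int_{S^{n-1}}\theta^2\,dt<\infty.$$
The equation shows that $t^{2n-4}\int_{S^{n-1}}\theta^2$ is nonincreasing. Since $t^{1-n}$ is not integrable at $0$, we get $\theta=0$. So $\eta-1=o(a)$ locally, with all derivatives.

Next, compute $\nabla_g^2u_k$ from the Christoffel symbols in the coordinates $F$ and in the coordinates $x$. Comparing the results gives, on each set $\{s\le t\le4\}$,
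$$|\partial_x^2v|\le C|\partial h|+o(1)\big(a+|v|+|\partial_xv|\big),$$
with $C$ independent of $s$. By the Poincar\'e inequality, $v/a$ is locally bounded in $H^2$. Any weak limit $v^\infty$ has square integrable Hessian on the punctured ball, so it lies in $H^2$ of the whole ball. It vanishes on the boundary.

Subtract the equations for $u_k$ and $x^k$. The result is a linear elliptic equation for $v_k/a$, whose right side is controlled by $(\eta-1)/a$, by $v_i/a$ for $i<k$, and by their derivatives. By induction on $k$, the right side tends to zero and $v_k/a$ converges locally smoothly, up to $t=4$. Its limit solves a homogeneous elliptic equation with constant coefficients and no lower order terms, so $v_k^\infty=0$. Hence $a=o(a)$, a contradiction. This proves \eqref{eq:claim}.

Now choose $\zeta(t)$ equal to $1$ for $t\le2$ and to $0$ for $t\ge3$. Replace $v$ by $\zeta v$ and $\eta-1$ by $\zeta(\eta-1)$. We keep the number $a$, and use the old names for all the modified objects. Then $(g,F)=(\bar g,x)$ for $t\ge3$. Outside $N=\{2\le t\le3\}$ we still have $\mathcal H_k=0$ and $R_g\ge\bar R$. The mass is nonpositive on the inner sphere and zero on the outer one, so \eqref{eq:mono} gives
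\begin{equation}\label{eq:gain}
\int_NV(R_g-\bar R)\,d\mu\ge\int_{\sqrt r}^2\int_{\Sigma_t}\mathcal K\frac{(\eta-1)^2}\eta\,d\sigma\,dt.
\end{equation}
On $N$, the quantities $R_g-\bar R$, $V(F)-V$, $\mathcal H_k$ and $d\mathcal H_k$ are $O(a)$. Therefore $\omega=V(F)(R_g-\bar R)+\mathcal D$ satisfies, for fixed $s$ and large $j$,
\begin{equation}\label{eq:omega}
\sup_N|\omega|\le Ca,\qquad\int_N\omega\,d\mu\ge c\int_{s\le t\le2}t^{-2}(\eta-1)^2\,d\mu-Ca^2,
\end{equation}
with $c,C$ independent of $s$.

\medskip
\emph{Step 3: subtracting the background.} Let $\mathcal U\subset Z$ be the open set where $dF$ is invertible and $|G-\delta|<1/2$. We do not claim that $F$ is injective on $\mathcal U$. Fix smooth functions $\chi,\beta$ of the matrix $G$, with values in $[0,1]$ and compact support in $\{|G-\delta|<1/2\}$, such that $\chi=1$ near $\delta$ and $\beta=1$ near $\supp\chi$. Since $G^{-1}=(\langle du_a,du_b\rangle_g)$ is smooth on all of $Z$, both extend by zero to smooth functions on $Z$. Define
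$$g'=g_n+\chi F^*(\delta-\bar g),\qquad\mu'=(\det\bar g(F))^{-\chi/2}\mu,\qquad\phi=|\bar R|^{1/2}(1-\chi),$$
and put $P'=P(g',\mu')$. Where $h=0$ we have $g'=2\delta$, $\mu'=dx$ and $\phi=0$. In particular this holds near $\partial Z$, so a Euclidean end can be attached there. On $\mathcal U$, the pair $(g',\mu')$ is uniformly comparable to $(\delta,dx)$.

On $\mathcal U$ let $T=\partial G-\chi\,\partial\bar g$, so that $|T-\partial h|\le C\varepsilon|h|$. In the rest of this step $\bar g$ and $V$ are evaluated at $F$. Define $\mathcal E$ by
\begin{equation}\label{eq:E}
P'\mu'=\big(V^\chi(R_g-\bar R)+(1-\chi)\bar R+\mathcal G_G(T)+\mathcal D\big)\mu+\mathcal E\,dx.
\end{equation}
This is a differential expression in $h$, which makes sense for any symmetric matrix function $h$ on the cube with $|\bar g+h-\delta|<1/2$. We claim that
\begin{equation}\label{eq:div}
|\mathcal E-\partial_i\Xi^i|\le C\varepsilon(|h|^2+|\partial h|^2),\qquad|\Xi|\le C\varepsilon(|h|+|\partial h|)
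\end{equation}
for a vector field $\Xi=\Xi(x,h,\partial h)$, and that $\mathcal E$ and $\Xi$ vanish off $\supp\chi$.

By \eqref{eq:sum},
$$\mathcal E\,dx=P'\mu'-P(g_n,\mu)\mu-\big((V^\chi-1)(R_g-\bar R)-\chi\bar R+\mathcal G_G(T)-\mathcal G_G(\partial G)\big)\mu.$$
Hence, schematically,
$$\mathcal E=b_1\,\partial^2h+b_2\,\partial h\,\partial h+b_3\,\partial h+b_4.$$
The coefficients are smooth functions of $G$ and of the $2$-jet of $(\bar g,V)$. They vanish off $\supp\chi$, and also when this jet is that of $(\delta,1)$. So they are $O(\varepsilon)$ in $C^4$ as functions of $(x,h)$. Subtract the divergence of $b_1\partial h$. If $b_3'\partial h$ is the term linear in $\partial h$ that remains, subtract also the divergence of $b_3'h$. We obtain
$$\mathcal E=\partial_i\Xi^i+O(\varepsilon)(|h|^2+|\partial h|^2)+b(x,h),\qquad|\partial_h^2b|\le C\varepsilon,$$
with $\Xi$ as required. It remains to show that $b$ and $\partial_hb$ vanish at $h=0$.

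For this we return to \eqref{eq:E}, where $\chi=1$ and $T=\partial h$ for small $h$. When $h\equiv0$, all terms other than $\mathcal E$ vanish, by the choice of coordinates in Step 1. So $b(x,0)=0$. Now vary $h$ with compact support, starting from $h\equiv0$.
\begin{itemize}
\item The first variation of $P'\mu'$ is a divergence, because $(2\delta,dx)$ is flat with constant density.
\item The first variation of $V(R_g-\bar R)\mu$ integrates to zero, because $\gamma^*_{\bar g}V=0$.
\item The terms $\mathcal G_G(\partial h)$ and $\mathcal H_k^2$ are quadratic, and the rest of $\mathcal D\mu$ is a divergence.
\end{itemize}
Thus $\int\mathcal E\,dx$ has zero first variation, which means $\partial_hb(x,0)=0$. This proves \eqref{eq:div}.

We have $|\bar R|\le C\varepsilon$, and $\beta|h|\ge c$ wherever $0<\chi<1$. It follows that on $\mathcal U$
$$\phi^2+(1-\chi)\bar R-2|\nabla\phi|_{g'}\ge-C\sqrt\varepsilon\,(|T|^2+\beta^2|h|^2).$$
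Off $\mathcal U$, the function $\phi$ is locally constant and $P'+\phi^2\ge R_g+|\bar R|\ge0$. Since $\mathcal G_G(T)\ge c|T|^2$ on $\mathcal U$, we conclude that on all of $Z$, for large $j$,
\begin{equation}\label{eq:pointwise}
(P'+\phi^2-2|\nabla\phi|_{g'})\mu'\ge1_N\,\omega\mu+1_{\mathcal U}\big(\partial_i\Xi^i+c|T|^2-C\sqrt\varepsilon\,\beta^2|h|^2\big)dx,
\end{equation}
where $|\Xi|\le C\varepsilon(|T|+\beta|h|)$.

\medskip
\emph{Step 4: the quadratic form.} For $w\in C^\infty(Z)$ put $E(w)=\int_Z|\nabla w|_{g'}^2\,d\mu'$. The matrix function $z=\beta hw$ has compact support in $\mathcal U\setminus\partial Z$. Hence
$$\int|z|^2\,dx=-2\int u_1\langle z,\partial_1z\rangle\,dx,$$
and so $\|z\|_2\le10\|\partial z\|_2$. Since $T=\partial G$ where $\beta$ is not locally constant,
$$|\partial z|\le C(|T||w|+|\partial w|)+C\varepsilon|z|.$$
Absorbing the last term gives
$$\int_{\mathcal U}\beta^2|h|^2w^2\,dx\le C\int_{\mathcal U}|T|^2w^2\,dx+CE(w).$$
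Let $\mathcal Q$ be the form of Lemma \ref{lem:form} for $(g',\mu',\phi)$. Multiply \eqref{eq:pointwise} by $w^2$, integrate the divergence by parts, and use the last inequality. For large $j$ we get
\begin{equation}\label{eq:Q}
\mathcal Q(w)\ge3E(w)+c\int_{\mathcal U}(|T|^2+\beta^2|h|^2)w^2\,dx+\int_N\omega w^2\,d\mu.
\end{equation}

Let $\bar w$ be the mean of $w$ on $N$. By \eqref{eq:omega} and the Poincar\'e inequality on $N$,
$$\int_N\omega w^2\,d\mu\ge\bar w^2\Big(c\int_{s\le t\le2}t^{-2}(\eta-1)^2\,d\mu-Ca^2\Big)-E(w).$$
For fixed $s$, we have $T=\partial h\to0$ uniformly on $\{s\le t\le2\}$. So the Poincar\'e inequality on $\{s\le t\le3\}$ gives
$$\int_{\mathcal U}|T|^2w^2\,dx\ge\tfrac14\bar w^2\int_{s\le t\le2}|\partial h|^2\,d\mu-o(1)E(w).$$
The constants $c,C$ here do not depend on $s$. Choosing $K$ large and then $s$ as in \eqref{eq:claim}, we make the total coefficient of $\bar w^2$ nonnegative. Thus \eqref{eq:Q} yields, for large $j$ and all $w$,
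$$\mathcal Q(w)\ge E(w)+c\int_{\mathcal U}\beta^2|h|^2w^2\,dx.$$
By Lemma \ref{lem:form}, this forces $\beta h\equiv0$.

The set $\{h=0\}$ is therefore open, closed and nonempty, so $F$ is a local isometry on $Z$. Extended by the identity over the Euclidean end, it is a proper local diffeomorphism to $\mathbb R^n$, hence a diffeomorphism. In particular $R_g=\bar R$, and \eqref{eq:gain} gives $\eta=1$ for $t\le2$. By \eqref{eq:decay} the original $\eta$ is identically $1$. So the cutoff did not change $g$, and $x^{-1}\circ F$ is the required isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(I)$]
Take $r$ as in Proposition \ref{prop:core} and $r_0\le r$. In $\overline{B_{4\sqrt r}(p)}$ replace $\Omega$ by $X$. Since $H_g\ge\bar H$, the resulting metric has corners along $\partial\Omega$, and the proposition applies with $\eta\equiv1$. The isometry it provides is the identity near the outer boundary, hence on the complement of $\Omega$, which is connected. It therefore maps $X$ onto $\Omega$ and fixes $\partial\Omega$.
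\end{proof}

\section{Positivity of Brown-York mass for arbitrary fill-ins}

Proposition \ref{prop:core} needs an upper bound for $\psi=H/\bar H$. Equation \eqref{eq:flow} does not supply a uniform one, since it diffuses slowly where $\psi$ is large. We will show that the mean curvature of a fill-in cannot concentrate, and deduce that $\psi$ can be truncated. The first lemma is a bound of the kind proved in \cite{S-W-W,F-H-H,Baer}. We include a proof because we need uniformity.

\begin{lemma}\label{lem:total}
Let $(X,g)$ be compact, connected and orientable, with $\partial X=S^{n-1}$, $H_g>0$ and $R_g\ge-C_0$. Suppose the induced metric satisfies $\|\gamma\|_{C^2}+\|\gamma^{-1}\|_{C^0}\le C_0$. Then $\int_{\partial X}H_g\,d\sigma\le C(n,C_0)$.
\end{lemma}

\begin{proof}
Let $\gamma_S$ be the unit round metric and take $K=K(n,C_0)$ with $K^2\gamma_S>\gamma$. Put
$$\gamma_t=(1-\lambda(t))\gamma+\lambda(t)(t+K)^2\gamma_S,\qquad t\ge0,$$
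where $\lambda$ is nondecreasing, $\lambda(0)=0<\lambda'(0)$, and $\lambda=1$ on $[1,\infty)$. Then $\partial_t\gamma_t>0$. Let $\phi(t)$ be nonincreasing, zero on $[2,\infty)$, and constant on $[0,1]$ with $\phi(0)^2=C_0+\sup|R_{\gamma_t}|+1$.

Solve \eqref{eq:qs} with $\ell=1$, scalar curvature $2|\phi'|/\eta-\phi^2$, and initial mean curvature $H_g$. Integrating \eqref{eq:qs} gives
$$\frac d{dt}\int H\,d\sigma\ge-|\phi'|\operatorname{Area}(\gamma_t).$$
Attach this extension to $X$, and extend $\phi$ to $X$ by a constant. Then \eqref{eq:dec} holds, strictly near the corners, which we smooth. For $t\ge2$ the metric is the extension of Shi and Tam. By \cite[Theorem 2.1 and Lemma 4.2]{S-T}, it is asymptotically flat, and its mass is at most a positive multiple of
$$\int_{t=2}\Big(\frac{n-1}{K+2}-H\Big)d\sigma.$$
This integral is nonnegative by Theorem \ref{thm:pet}, and the lemma follows.
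\end{proof}

We localize this bound by a surgery, in the spirit of \cite{F-H-H}.

\begin{lemma}\label{lem:local}
There is a constant $C$ such that the following holds for all small $t$. If $(X,g)$ is a fill-in of $\overline{B_t(p)}$, possibly with corners, with $R_g\ge\bar R$ and $H_g>0$, then
$$\int_{D_\rho}H_g\,d\sigma\le C\rho^{n-2}$$
for every geodesic disc $D_\rho\subset\Sigma_t$ of radius $\rho$.
\end{lemma}

\begin{proof}
By a covering argument we may assume $\rho\le t/100$. Rescale so that $\rho=1$, and smooth the corners keeping $R_g>-1$. The boundary $(\Sigma,\gamma)$ has uniformly bounded geometry, say $|R_\gamma|\le C_0$. Let $D_i$ be the concentric discs of radius $i$.

We first arrange a lower bound for the mean curvature. Attach a collar $\eta^2d\tau^2+e^{2\tau}\gamma$, $0\le\tau\le1$, with scalar curvature $-C_0-2$ and matching mean curvature. By \eqref{eq:qs},
$$(n-1)\partial_\tau\eta\le\eta^2\Delta\eta-\eta^3+C\eta,$$
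so $\eta\le C\tau^{-1/2}$, whatever its initial value. If $\zeta$ is a cutoff function supported in $D_2$ and equal to $1$ on $D_1$, then \eqref{eq:qs} also gives
$$\frac d{d\tau}\int\zeta H\,d\sigma\ge-\int\eta\,\Delta\zeta\,d\sigma\ge-C\tau^{-1/2}.$$
We rename the enlarged manifold $X$ and its boundary metric $\gamma$, and keep the sets $D_i$. It now suffices to bound $\int_{D_2}H_g$, knowing that $R_g\ge-C$ and $H_g\ge2c$ for a uniform $c>0$.

Let $\zeta$ now be supported in $D_3$ and equal to $1$ on $D_2$. Put $\tilde H=\frac12\zeta H_g+(1-\zeta)c$, so that $c\le\tilde H<H_g$. Along $\tau=0$ the metric
\begin{equation}\label{eq:collar}
d\tau^2+\Big(1+\frac{n\tilde H\tau}{2(n-1)}\Big)^{4/n}\gamma
\end{equation}
has mean curvature $\tilde H$ and scalar curvature $R_\gamma$. By Theorem \ref{thm:glue}, we can deform $g$ so that it equals \eqref{eq:collar} for small $\tau\le0$, keeping $R_g\ge-C$.

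Let $B$ be an $n$-ball with boundary $\Sigma$. Give it a metric with $R\ge-C$ which, on a collar $0\le\tau\le1$, is \eqref{eq:collar} with $c$ in place of $\tilde H$. To build one, continue the warping function to a constant on $1\le\tau\le2$, and close up with a cap that has a product collar. The cap has uniformly bounded curvature, because $\gamma$ is a large multiple of a metric smoothly close to the unit round one.

The metric on $X\cup B$ is smooth except along $\supp\zeta\times\{0\}$. Fix, in normal coordinates on $D_6$, a smooth closed $n$-ball $O\subset D_6\times[0,1)$ which meets $\{\tau=0\}$ exactly in $\overline{D_4}$. Removing the interior of $O$ from $X\cup B$ leaves a smooth Riemannian manifold with boundary $\partial O$, and the induced metric is uniformly controlled. The mean curvature equals $\tilde H$ on $\overline{D_4}$, is at least $c/2$ on a uniform neighborhood of $\overline{D_4}$, and is uniformly bounded outside $D_3$. We make it positive everywhere by a conformal change which is supported in $\{\tau>0\}$, trivial on $\partial O$, and uniformly bounded in $C^2$. Lemma \ref{lem:total} then gives $\int_{D_2}\tilde H\le C$, as required.
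\end{proof}

\begin{lemma}\label{lem:truncate}
There is $K>1$ such that the following holds for all small $r$. Extend a fill-in of $\overline{B_r(p)}$ as in Lemma \ref{lem:local} by \eqref{eq:flow}, with matching mean curvature, and let $r'=3Kr$. Then
$$\int_{\Sigma_{r'}}V\bar H(\psi-4)_+\,d\sigma\le\tfrac12\big(m(r)-m(r')\big).$$
\end{lemma}

\begin{proof}
Unmarked integrals and norms refer to the metrics $t^{-2}\gamma_t$, which are close to the unit round metric. For a convex function $\Theta\ge0$ vanishing on $(0,1]$, put
$$I_\Theta(t)=t^{2-n}\int_{\Sigma_t}\Theta(\psi)\bar H\,d\sigma.$$
The logarithmic derivative of $t^{2-n}\bar H\,d\sigma$ is $o(1/t)$. Also $\Theta'(\psi)(\psi-\eta)\ge\Theta(\psi)$ and $t(R_{\gamma_t}-\bar R)/(2\bar H)\ge1/3$. Hence, for smooth $\Theta$, equation \eqref{eq:flow} gives
\begin{equation}\label{eq:entropy}
tI_\Theta'\le-\tfrac14I_\Theta-\int\Theta''(\psi)\psi^{-2}|\nabla\psi|^2.
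\end{equation}
By approximation, $t^{1/4}I_\Theta$ is nonincreasing for nonsmooth $\Theta$ as well.

Lemma \ref{lem:local} applies at every $t\in[r,r']$ and gives $\int_{D_\rho}\psi\le C\rho^{n-2}$. In particular $\int\psi\le C$ at $t=r$. Taking $\Theta=(\psi-1)_+$, we see that $\{\psi\ge2\}$ has measure at most $CK^{-1/4}$ for $t\ge Kr$.

By the Meyers-Ziemer inequality (\cite{M-Z}), the bound on discs implies $\int\psi|\varphi|\le C\|\varphi\|_{W^{1,1}}$ for all Lipschitz $\varphi$. Apply this to $\varphi=z^2$, where $z=\min\{1,(\psi-3)_+\}$. Since $z$ has small support, the H\"older and Sobolev inequalities give, for $t\ge Kr$,
$$J(t):=I_{(\psi-4)_+}(t)\le C\int\psi z^2\le C\|z\|_2\|z\|_{H^1}\le\varepsilon_K\int|\nabla z|^2,$$
where $\varepsilon_K\to0$ as $K\to\infty$.

Finally fix a smooth convex $\Theta$ of linear growth, vanishing on $(0,2]$, with $\Theta''\ge16$ on $[3,4]$. Then $\Theta(\psi)\le C(\psi-1)^2/\psi$, so $t^{n-2}I_\Theta\le-Ct\,m'$ by \eqref{eq:mono}. Using \eqref{eq:entropy} and the monotonicity of $J$ and $I_\Theta$, we find
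\begin{align*}
J(r')&\le C\varepsilon_K\int_{2Kr}^{3Kr}\int|\nabla z|^2\,\frac{dt}t\le C\varepsilon_KI_\Theta(2Kr)\\
&\le C\varepsilon_K\int_{Kr}^{2Kr}I_\Theta\,\frac{dt}t\le C\varepsilon_K(r')^{2-n}\big(m(r)-m(r')\big).
\end{align*}
The constant $C$ does not depend on $K$ as long as $r'$ is small. Choose $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(II)$]
Fix $K$ as in Lemma \ref{lem:truncate}, then a small $r$, and let $r_0\le r/2$. We assume $m_V\le0$ and show that the fill-in is trivial.

In normal coordinates on $\overline{B_r(p)}$, the metric $\bar g$ is $C^1$-close to $\delta$. So a hypersurface with principal curvatures at least $k\ge1$ for one of these metrics has principal curvatures at least $k/2$ for the other. In particular $\Omega$ is a Euclidean convex body whose radii of curvature are at most $r$. The same holds for the Minkowski combinations $(1-s)\Omega+s\overline{B_r}$, $0\le s\le1$. Their support functions are strictly increasing in $s$, so their boundaries foliate the region between $\partial\Omega$ and $\Sigma_r$. The leaves have $\bar g$-principal curvatures at least $1/(2r)$, whence $\bar H^2-|\bar A|^2\ge\bar H/(2r)$. For small $r$ this gives $R_{\gamma_t}>\bar R$ and $\mathcal K>0$.

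Extend $X$ along this foliation by \eqref{eq:qs}, with scalar curvature $\bar R$ and matching mean curvature. Continue by \eqref{eq:flow} up to $r'=3Kr$. By \eqref{eq:mono},
$$m(r')\le m(r)\le m_V\le0.$$
On $\Sigma_{r'}$ choose a smooth $\tilde\psi$ with $\min\{\psi,4\}\le\tilde\psi\le\min\{\psi,5\}$, and restart \eqref{eq:flow} from it. Since $\tilde\psi\le\psi$, the resulting metric has corners in our sense. By \eqref{eq:decay} the bound $\tilde\psi\le5$ persists. By Lemma \ref{lem:truncate}, the new mass satisfies
$$\tilde m(2r')\le\tilde m(r')\le\tfrac12\big(m(r)+m(r')\big)\le0.$$
Proposition \ref{prop:core}, with $2r'$ in place of $r$, gives $\tilde m(2r')=0$. Hence $m(r)=m_V=0$. By \eqref{eq:mono}, the first extension has $\eta\equiv1$, so $H_g=\bar H$. Part $(I)$ now shows that the fill-in is trivial.
\end{proof}

\section{Non-rigidity phenomena}

It remains to show that the static hypothesis and the bound \eqref{eq:threshold} cannot be relaxed.

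\begin{proof}[Proof of Corollary \ref{cor:iff}]
One direction is Theorem \ref{thm:main} $(I)$. Suppose that no neighborhood of $p$ has a positive static potential. On any small closed ball about $p$, apply Lemma \ref{lem:alternative} with $\Sigma=\emptyset$ and $\rho=\bar R$. We get a metric $g$ with the same induced boundary metric, $R_g>\bar R$ and $H_g>\bar H$. Since $\min R_g>\min\bar R$, it is not isometric to $\bar g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We use $S$ and $\kappa$ from Section 2. Let $(\mathbb T^n,\delta)$ be a flat torus of volume one and let $o\in\mathbb T^n$. Choose a smooth $\zeta\ge0$ which vanishes near $o$ and has maximum $1$. Let $U\ge0$ solve $\Delta U=\zeta$ on $\mathbb T^n\setminus\{o\}$, with a positive Green's function pole at $o$.

Fix $1<k<s$. The ratio $S(-kt)/S(-t)$ decreases from $1$ to $0$, so it equals $1/s$ at some $t=b>0$. For small $\varepsilon>0$, the set $M=\{\varepsilon U\le b\}$ is the complement of a small ball around $o$. On $M$ define
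$$\bar g=S(-\varepsilon U)\,\delta,\qquad g=s\,S(-k\varepsilon U)\,\delta=:S(v)\,\bar g.$$
Then $g\le s\bar g$. On $\partial M$ we have $v=0$ and $\partial_\nu v<0$, so $m_{BY}>0$. Since $U$ is bounded on $\supp\zeta$, formula \eqref{eq:v} gives, as $\varepsilon\to0$,
$$\bar R=(n-1)\varepsilon\zeta\,(1+o(1)),\qquad R_g=(n-1)\varepsilon\zeta\,(k/s+o(1)).$$
Thus $R_g\le\bar R$ for small $\varepsilon$.

To compute $\Lambda_1$, note that $v\to v_0$ boundedly away from $o$, where $S(v_0)=s$. By \eqref{eq:v},
$$\mathscr L_{\bar g}v=\varepsilon\zeta\,\big(s^\kappa(k-1)-v_0+o(1)\big).$$
So the Rayleigh quotient of $v$ is $O(\varepsilon)$. Let $\varphi$ be the positive first eigenfunction with unit $L^2$ norm, extended by zero to $\mathbb T^n$. Its Dirichlet energy is $O(\varepsilon)$. Since $\bar g$ is uniformly equivalent to $\delta$ and tends to $\delta$ pointwise, the Poincar\'e inequality gives $\varphi\to1$ in $L^2$. From $\Lambda_1\int\varphi v=\int\varphi\,\mathscr L_{\bar g}v$ we conclude that
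$$\frac{(n-1)\Lambda_1}{\max\bar R}\longrightarrow\Big(q_n(s)\frac{k-1}{s-1}-1\Big)\int_{\mathbb T^n}\zeta.$$
Taking $k$ close to $s$ and $\int\zeta$ close to $1$ proves $(I)$.

For $(II)$, let $\varphi$ be a positive first eigenfunction and take $f=1+\tau\varphi$ with $|\tau|$ small. Since $\mathscr L_{\bar g}\varphi=0$, formula \eqref{eq:f} gives $R_g\le\bar R$ for $g=f^{-1}\bar g$. By Hopf's lemma, $m_{BY}$ has the sign of $-\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baer} C. B\"ar, \emph{Upper bound for the total mean curvature of spin fill-ins}, arXiv:2601.06713.

\bibitem{B-M-V} E. Barbosa, H. Mirandola and F. Vitorio, \emph{Rigidity theorems of conformal class on compact manifolds with boundary}, arXiv:1411.6851.

\bibitem{Bartnik} R. Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993).

\bibitem{B-M} S. Brendle and F. C. Marques, \emph{Scalar curvature rigidity of geodesic balls in $S^n$}, J. Differential Geom. \textbf{88} (2011).

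\bibitem{B-M-N} S. Brendle, F. C. Marques and A. Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011).

\bibitem{B-W} S. Brendle and Y. Wang, \emph{On the spacetime positive energy theorem in arbitrary dimension}, arXiv:2604.18561.

\bibitem{Corvino} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. \textbf{214} (2000).

\bibitem{C-M-T} G. Cox, P. Miao and L.-F. Tam, \emph{Remarks on a scalar curvature rigidity theorem of Brendle and Marques}, arXiv:1109.3942.

\bibitem{E-H-L-S} M. Eichmair, L.-H. Huang, D. A. Lee and R. Schoen, \emph{The spacetime positive mass theorem in dimensions less than eight}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{F-H-H} G. Frenck, B. Hanke and S. Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.

\bibitem{G-T} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

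\bibitem{G-W} L. Gong and J. Wei, \emph{Sharp local scalar-curvature rigidity of spherical caps}, arXiv:2610.29579.

\bibitem{H-K-L-Z} S. Hirsch, M. Khuri, M. Lesourd and Y. Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.

\bibitem{Korevaar} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. \textbf{45}, Part 2 (1986).

\bibitem{L-M} S. Lu and P. Miao, \emph{Minimal hypersurfaces and boundary behavior of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{113} (2019).

\bibitem{M-Z} N. G. Meyers and W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. \textbf{99} (1977).

\bibitem{M-Y} P. Mondal and S.-T. Yau, \emph{Scalar curvature rigidity of spherical caps and a sharp inequality for total boundary mean curvature}, arXiv:2612.44606.

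\bibitem{Q-Y} J. Qing and W. Yuan, \emph{On scalar curvature rigidity of vacuum static spaces}, arXiv:1412.1860.

\bibitem{S-Y1} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979).

\bibitem{S-Y2} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981).

\bibitem{S-T} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002).

\bibitem{S-W-W} Y. Shi, W. Wang and G. Wei, \emph{Total mean curvature of the boundary and nonnegative scalar curvature fill-ins}, J. Reine Angew. Math. \textbf{784} (2022).

\bibitem{W-Z} G. Wang and Y. Zhang, \emph{Stability of the Riemannian positive mass theorem in all dimensions}, arXiv:2609.01540.

\bibitem{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981).

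\bibitem{Yuan} W. Yuan, \emph{On Brown-York mass and compactly conformal deformations of scalar curvature}, arXiv:1505.04311.

\bibitem{Z-Z} Y. Zhang and B. Zhao, \emph{Scalar curvature rigidity of small spherical caps with arbitrary fill-ins}, arXiv:2610.18413.

\end{thebibliography}

\end{document}
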